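\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Pure submodules and the observable structure of persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Pers}{\mathbf{Pers}}
\newcommand{\Eph}{\mathbf{Eph}}
\newcommand{\Ob}{\mathbf{Ob}}
\newcommand{\inter}{\mathrm{d_i}}
\newcommand{\colim}{\operatorname{colim}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{m}

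\begin{document}

\begin{abstract}
Chazal, Crawley-Boevey and de Silva proved that, modulo ephemeral modules, a q-tame persistence module over the real line is a direct sum of interval modules and is classified by its persistence diagram. We give a short, self-contained proof. The decomposition comes from one application of Zorn's lemma: a maximal pure direct sum of interval submodules has ephemeral quotient. The argument works over every dense total order, without the separability hypothesis of the original proof.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Finite index sets}

A sequence of finite-dimensional vector spaces and linear maps
\[
V_0 \to V_1 \to \dots \to V_n,
\]
such as the homology of a filtered finite complex, is a direct sum of \emph{interval modules}~\cite{ZC}. Each summand follows one vector from the index where it is born to the index where it dies. The summands can be found greedily. Take an index $t$ at which those already chosen fail to span $V_t$. Among the vectors they miss, pick one that is born as early as possible and, subject to that, dies as early as possible. Adjoin it and repeat.

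In this paper we show that the same procedure proves the structure theorem for q-tame modules over the real line.

\subsection{The real line}

Over $\R$, a q-tame module need not be a direct sum of interval modules. Chazal, Crawley-Boevey and de Silva~\cite{CCS} showed that it becomes one in the \emph{observable category}, where features that live at a single index are discarded. Their proof runs through Crawley-Boevey's functorial filtration argument~\cite{CB}, with its cuts, inverse limits of subquotients and disjoint sections. They modify it to work under weaker chain conditions and apply the result to the radical of the module. For uniqueness they use the Krull--Remak--Schmidt--Azumaya theorem in a Grothendieck category.

The pointwise finite-dimensional case has since received other proofs. Botnan and Crawley-Boevey~\cite{BCB} decompose such a module into indecomposables and then identify these as interval modules. Gan and Upegui Keagy~\cite{GK}, following a sketch of Gabriel and Roiter, split off one interval using duality and a basis adapted to two flags. They then apply Zorn's lemma, using the finite dimension of each $V_t$ to control the complements. For q-tame modules over $\R^n$, Bauer, Gusel and Scoccola~\cite{BGS} obtain an observable decomposition into indecomposables by passing to pointwise finite-dimensional representations of another category and invoking~\cite{BCB}.

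Our proof uses no earlier decomposition theorem, and it never constructs a complement or a projection. We ask only that the sum of the intervals chosen so far be \emph{pure}. This condition passes to increasing unions, and it is enough to let the greedy step continue.

The device comes from abelian group theory, where maximal pure independent sets are used to construct Kulikov's basic subgroups and to prove that a bounded group is a direct sum of cyclic groups~\cite{Fuchs,Kap}. Purity also appears in~\cite{CB}, where a characterization of $\Sigma$-pure-injective modules is deduced from the decomposition theorem. Our two greedy choices correspond to the two cuts in the proof of \cite[Theorem~3.2]{CCS}.

\subsection{Definitions and notation}

Fix a field $\kk$ and a totally ordered set $R$. We call $R$ \emph{dense} if there is a third element between any two distinct elements.

A \emph{persistence module} $V$ is a functor from $R$ to $\kk$-vector spaces. We write $V_t$ for its spaces and $\rho_{ts}\colon V_s\to V_t$, $s\le t$, for its structure maps. These modules form an abelian category $\Pers$, with kernels, cokernels and direct sums computed at each index.

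An \emph{interval} is a non-empty convex subset $I\subseteq R$. The \emph{interval module} $\kk_I$ is $\kk$ on $I$ and zero elsewhere, with identity maps within $I$. We put $\kk_\emptyset=0$. An \emph{interval submodule} is a submodule isomorphic to $\kk_I$ for some interval $I$. An interval is \emph{left separable} if it contains a sequence $a_0\ge a_1\ge\cdots$ such that each of its elements is at least some $a_n$. All intervals in $\R$ have this property.

\subsection{The structure theorem}

Following~\cite{CSGO}, a module is \emph{q-tame} if $\rho_{ts}$ has finite rank for all $s<t$, and \emph{ephemeral} if $\rho_{ts}=0$ for all $s<t$. The ephemeral modules form a full subcategory $\Eph$. A \emph{weak isomorphism} is a morphism with ephemeral kernel and cokernel, and $\Pers/\Eph$ is the category obtained by inverting all weak isomorphisms. Diagrams and interleavings are recalled in Section~\ref{sec:real}.

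\begin{thm}
\label{thm:main}
Let $R$ be a dense total order. The quotient category $\Ob=\Pers/\Eph$ exists and has the following properties.
\begin{enumerate}
\item[(i)]
Being q-tame is invariant under isomorphism in $\Ob$. For $R=\R$, so are the undecorated diagram and the interleaving distance of arbitrary modules.
\item[(ii)]
Every q-tame module is a direct sum of interval modules in $\Ob$. The summands that are non-zero in $\Ob$ are unique up to order and isomorphism in $\Ob$. For $R=\R$, they are determined by the undecorated diagram.
\end{enumerate}
\end{thm}

For $R=\R$ this is the main theorem of~\cite{CCS}. For other dense orders, the decomposition is proved there under the assumption that every interval is left separable.

Section~\ref{sec:ob} constructs $\Ob$. Section~\ref{sec:decomposition} proves existence and uniqueness of the decomposition, and Section~\ref{sec:real} treats the real line. The main simplification is in Sections~\ref{subsec:pure} and~\ref{subsec:qtame}, which can be read first. Sections~\ref{sec:ob} and~\ref{sec:real} largely condense arguments of~\cite{CCS}, and are included to make the proof complete.

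\section{The Observable Category}
\label{sec:ob}

Throughout this section $R$ is dense. We build the quotient from the functor $V\mapsto\overline V$ of~\cite{CCS}. This amounts to its known description by lower semicontinuous modules~\cite{HH,BGS}.

\subsection{Ephemeral modules and left limits}

For a module $V$, put
\[
\overline V_t=\colim\,(V_s\mid s<t).
\]
Write $[x]_t$ for the class of $x\in V_s$, where $s<t$. It vanishes exactly when $\rho_{us}x=0$ for some $u$ with $s\le u<t$. The maps $\bar\rho_{ut}[x]_t=[x]_u$, for $t\le u$, make $\overline V$ a persistence module. The formula $n^V_t[x]_t=\rho_{ts}x$ defines a natural morphism $n^V\colon\overline V\to V$. Since each colimit is directed or empty, the functor $V\mapsto \overline V$ is exact and preserves direct sums.

\begin{lem}
\label{lem:bar}
\textup{(a)} $V$ is ephemeral if and only if $\overline V=0$.

\textup{(b)} A morphism $\phi$ is a weak isomorphism if and only if $\overline\phi$ is an isomorphism.

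\textup{(c)} $n^V$ is a weak isomorphism, and $\overline{n^V}=n^{\overline V}$.
\end{lem}

\begin{proof}
Let $s<t$ and $x\in V_s$. If $\overline V=0$ then $\rho_{ts}x=n^V_t[x]_t=0$. If $V$ is ephemeral, choose $s<u<t$ to get $[x]_t=[\rho_{us}x]_t=0$. This proves (a), and (b) follows by exactness.

For $s<t$, the identities $\rho_{ts}x=n^V_t[x]_t$ and $\bar\rho_{ts}\xi=[n^V_s\xi]_t$ show that $\Coker n^V$ and $\Ker n^V$ are ephemeral. Both $\overline{n^V}$ and $n^{\overline V}$ send $[[x]_u]_t$ to $[x]_t$.
\end{proof}

In particular $\Eph$ is the kernel of an exact functor, and so is a Serre subcategory.

\subsection{The quotient}

\begin{dfn}
The category $\Ob$ has the same objects as $\Pers$, and
\[
\Hom_{\Ob}(V,W)=\Hom_{\Pers}(\overline V,\overline W).
\]
The functor $\pi\colon\Pers\to\Ob$ fixes objects and sends $\phi$ to $\overline\phi$. We call $V$ and $W$ \emph{ob-isomorphic} if they are isomorphic in $\Ob$, that is, if $\overline V\cong\overline W$.
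\end{dfn}

The functor $\pi$ preserves direct sums, because $V\mapsto\overline V$ does. It inverts weak isomorphisms by Lemma~\ref{lem:bar}(b). The next result identifies $\Ob$ with $\Pers/\Eph$, and hence with the observable category of~\cite{CCS}.

\begin{pro}
\label{pro:univ}
Any functor $F\colon\Pers\to\mathbf C$ that inverts weak isomorphisms equals $G\pi$ for exactly one functor $G\colon\Ob\to\mathbf C$.
\end{pro}

\begin{proof}
We must put $G(V)=F(V)$. Let $g\colon\overline V\to\overline W$ be a morphism in $\Pers$, and write $g^\circ\colon V\to W$ for the same map viewed in $\Ob$. Naturality gives $g\,n^{\overline V}=n^{\overline W}\,\overline g$. By Lemma~\ref{lem:bar}(c), this says that $g^\circ\,\pi(n^V)=\pi(n^W)\,\pi(g)$. So the only possibility is
\[
G(g^\circ)=F(n^W)\,F(g)\,F(n^V)^{-1}.
\]
This formula respects identities and composition, and $G\pi=F$ because $n^W\overline\phi=\phi\, n^V$.
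\end{proof}

\subsection{First invariants}

\begin{pro}
\label{pro:qtame}
A module that is ob-isomorphic to a q-tame module is q-tame.
\end{pro}

\begin{proof}
For $s<u<t$, the map $\bar\rho_{ts}$ factors through $\rho_{us}$, and $\rho_{ts}$ factors through $\bar\rho_{tu}$. Hence $V$ is q-tame if and only if $\overline V$ is.
\end{proof}

For an interval $I$, let $I^\circ$ be $I$ with its least and greatest elements removed, where these exist. If $R$ has no endpoints, this is the interior of $I$ in the order topology. Put
\[
\overline I=\{t\in R\mid (s,t)\subseteq I\text{ for some }s<t\}.
\]

\begin{lem}
\label{lem:intervals}
The set $\overline I$ is empty if $I$ is a singleton and is an interval otherwise, and $\overline{\kk_I}\cong\kk_{\overline I}$. Moreover $\overline I=\overline J$ if and only if $I^\circ=J^\circ$.
\end{lem}

\begin{proof}
If $y<z$ lie in $I$, then $(y,z]\subseteq\overline I$. In the other direction, density shows that $\overline I$ is empty when $I$ is a singleton, and that a point strictly between two points of $\overline I$ lies strictly between two points of $I$. Thus $\overline I$ is convex, and $I^\circ$ consists of the points strictly between two points of $\overline I$. So $\overline I$ determines $I^\circ$. Conversely $I^\circ$ determines $\overline I$, since $(s,t)$ lies in $I$ if and only if it lies in $I^\circ$.

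Finally, let $s\in I$ and $s<t$. The generator of $(\kk_I)_s$ has non-zero class at $t$ exactly when $(s,t)\subseteq I$. This gives $\overline{\kk_I}\cong\kk_{\overline I}$.
\end{proof}

\section{Interval Decomposition}
\label{sec:decomposition}

In this section $R$ is an arbitrary total order, except where density is stated.

\subsection{Enlarging a pure submodule}
\label{subsec:pure}

We first need to trace a vector back to its birth. This is the usual Mittag-Leffler argument; compare \cite[\S4]{CB} and~\cite{GK}.

\begin{lem}
\label{lem:lift}
Let $V$ be q-tame, let $L$ be an interval with greatest element $t$, and suppose that $v\in\Ima\rho_{ta}$ for all $a\in L$. Then there are vectors $v_a\in V_a$, for $a\in L$, such that $v_t=v$ and $\rho_{ba}v_a=v_b$ whenever $a\le b$.
\end{lem}

\begin{proof}
Fix $a\in L$. The subspaces $\Ima\rho_{ac}$, for $c\le a$ in $L$, form a chain, and those with $c<a$ are finite-dimensional. So there is a least one, $E_a$, and $E_a=\Ima\rho_{ac}$ for all sufficiently small $c\in L$. Given $a\le b$ in $L$, take $c$ small enough for both to see that $\rho_{ba}E_a=E_b$. By hypothesis $v\in E_t$.

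Suppose that $L$ is left separable, with sequence $t=a_0\ge a_1\ge\cdots$. Lift $v$ successively to vectors $v_{a_n}\in E_{a_n}$, and put $v_a=\rho_{aa_n}v_{a_n}$ for any $a_n\le a$. This finishes the proof for $R=\R$.

Otherwise $L$ has no least element, so every $E_a$ is finite-dimensional. Also every sequence in $L$ has a lower bound in $L$, so these dimensions are bounded. Choose $a$ with $\dim E_a$ greatest. The surjections $E_c\to E_a$, for $c\le a$ in $L$, are then bijections. Lift $v$ to $E_a$, and take its preimages in these spaces $E_c$ and its images at the later indices.
\end{proof}

\begin{dfn}
A submodule $S\subseteq V$ is \emph{pure} if $S_c\cap\Ima\rho_{ca}=\rho_{ca}S_a$ for all $a\le c$.
\end{dfn}

Here $\rho$ denotes the structure maps of $V$. Thus a vector of $S$ that can be traced back to the index $a$ in $V$ can be traced back to $a$ in $S$.

\begin{lem}
\label{lem:step}
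Let $S$ be a pure submodule of a q-tame module $V$. Suppose that, for some $s\le t$, the space $\Ima\rho_{ts}$ is finite-dimensional and not contained in $S_t$. Then $V$ has an interval submodule $C$ such that $S\cap C=0$ and $S\oplus C$ is pure.
\end{lem}

\begin{proof}
\emph{Earliest birth.} The set
\[
L=\{a\le t\mid \Ima\rho_{ta}\not\subseteq S_t\}
\]
is an interval containing $s$ and $t$. By finite dimension, the chain of subspaces $\Ima\rho_{ta}$, $a\in L$, has a least member $M=\Ima\rho_{tr}\subseteq\Ima\rho_{ts}$, with $r\in L$.

\emph{Earliest death.} The set
\[
D=\{b> t\mid M\cap\Ker\rho_{bt}\not\subseteq S_t\}
\]
is closed upwards. If it is non-empty, choose $v\notin S_t$ in the least of the subspaces $M\cap\Ker\rho_{bt}$, $b\in D$. If it is empty, choose any $v\in M\setminus S_t$. In both cases $v\in M\setminus S_t$, and $\rho_{bt}v=0$ for all $b\in D$.

Let $I$ be the interval $L\cup\{b>t\mid b\notin D\}$. Lemma~\ref{lem:lift} extends $v$ to vectors $v_a$ for $a\in L$, and we put $v_b=\rho_{bt}v$ for $b>t$. These vectors span a submodule $C$ that vanishes outside~$I$.

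\emph{Independence.} We claim that
\begin{equation}
\label{eq:indep}
v_c\notin S_c\qquad\text{for all }c\in I.
\end{equation}
For $c\le t$ this holds because $\rho_{tc}v_c=v\notin S_t$. Suppose that $c>t$ and $v_c\in S_c$. Since $v_c\in\Ima\rho_{cr}$, purity gives $y\in S_r$ with $\rho_{cr}y=v_c$. Then $v-\rho_{tr}y$ lies in $M\cap\Ker\rho_{ct}$ but not in $S_t$. Hence $c\in D$, so $c\notin I$. This proves \eqref{eq:indep}, which gives $C\cong\kk_I$ and $S\cap C=0$.

\emph{Purity.} Let $a\le c$ and $y+z\in\Ima\rho_{ca}$, with $y\in S_c$ and $z\in C_c$. It suffices to show that $z\in\rho_{ca}C_a$, for then $y\in S_c\cap\Ima\rho_{ca}=\rho_{ca}S_a$. This is clear if $c\notin I$ or $a\in I$.

In the remaining case $z=\lambda v_c$ for a scalar $\lambda$, and $a$ lies below $I$, so that $\Ima\rho_{ta}\subseteq S_t$. Put $d=\max(c,t)\in I$. Then
\[
\rho_{dc}y+\lambda v_d\in\Ima\rho_{da}=\rho_{dt}(\Ima\rho_{ta})\subseteq S_d.
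\]
Hence $\lambda v_d\in S_d$, and \eqref{eq:indep} gives $z=0$.
\end{proof}

\subsection{The q-tame decomposition}
\label{subsec:qtame}

\begin{thm}
\label{thm:decomp}
Every q-tame module $V$ has a submodule $S$ that is a direct sum of interval modules and contains the image of every structure map of finite rank. In particular $V/S$ is ephemeral.
\end{thm}

\begin{proof}
Consider the sets of interval submodules of $V$ whose sum is direct and pure. The empty set is one. The union of a chain of such sets is another, since any vector in its sum, and any linear relation, involves only finitely many members. By Zorn's lemma there is a maximal such set. Its sum $S$ contains every finite-dimensional $\Ima\rho_{ts}$, for otherwise Lemma~\ref{lem:step} would enlarge the set.
\end{proof}

The inclusion $S\to V$ is a weak isomorphism, and $\pi$ preserves direct sums. This gives the existence statement in Theorem~\ref{thm:main}.

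\begin{cor}
\label{cor:decomp}
Over a dense total order, every q-tame module is a direct sum of interval modules in $\Ob$. \qed
\end{cor}

\begin{rem}
In Theorem~\ref{thm:decomp} we have $S=V$ if every $V_t$ is finite-dimensional, or if $V_t=\sum_{s<t}\Ima\rho_{ts}$ for all $t$. The first case is \cite[Theorem~1.2]{BCB}. The second is \cite[Corollary~3.5]{CCS} without left separability.
\end{rem}

\begin{exa}
The submodule $S$ need not have a complement. Over $\R$, take $V=\prod_{n\ge1}\kk_{[0,1/n]}$ and $S=\bigoplus_{n\ge1}\kk_{[0,1/n]}$. A complement would be non-zero and supported at~$0$. But no non-zero vector of $V_0$ is killed by all the maps $\rho_{t0}$ with $t>0$.
\end{exa}

\subsection{Chain conditions}

The same proof yields the more technical decomposition theorem \cite[Theorem~3.2]{CCS}. Later we need it only for finite $R$, where its hypotheses hold for every module.

\begin{thm}
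\label{thm:chain}
Suppose that every interval in $R$ is left separable. A module $V$ is a direct sum of interval modules if, for each $t\in R$:
\begin{enumerate}
\item[(a)] the subspaces $\Ima\rho_{ta}$, $a\le t$, satisfy the descending chain condition;
\item[(b)] each vector of $V_t$ lies in $\Ima\rho_{ts}$ for some $s\le t$ such that the subspaces $\Ima\rho_{ts}\cap\Ker\rho_{bt}$, $b>t$, satisfy the descending chain condition.
\end{enumerate}
\end{thm}

\begin{proof}
The last paragraph of the proof of Lemma~\ref{lem:lift} is not needed here. Elsewhere in Section~\ref{subsec:pure}, finite rank was used only to find three least subspaces: $E_a$, $M$, and the least $M\cap\Ker\rho_{bt}$ with $b\in D$. The first two exist by (a). The third exists for any pair $s\le t$ as in (b), because $M\subseteq\Ima\rho_{ts}$. So the maximal sum $S$ in the proof of Theorem~\ref{thm:decomp} contains $\Ima\rho_{ts}$ for every such pair, and $S=V$.
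\end{proof}

\subsection{Uniqueness}

We count summands with a form of the subquotient in \cite[\S3]{CB}.

\begin{lem}
\label{lem:count}
Let $V=\bigoplus_j\kk_{I_j}$ and let $I$ be an interval. The cardinality of $\{j\mid I_j=I\}$ depends only on the isomorphism class of $V$ in $\Pers$.
\end{lem}

\begin{proof}
Fix $t\in I$. With $a\le t\le b$ throughout, define subspaces of $V_t$ by
\[
A=\bigcap_{a\in I}\Ima\rho_{ta}\;\cap\;\bigcap_{b\notin I}\Ker\rho_{bt},
\qquad
B=\sum_{a\notin I}\Ima\rho_{ta}\;+\;\sum_{b\in I}\Ker\rho_{bt}.
\]
The space $V_t$ has a basis vector $e_j$ for each $I_j$ containing $t$. The image of $\rho_{ta}$ is spanned by the $e_j$ with $a\in I_j$, and the kernel of $\rho_{bt}$ by those with $b\notin I_j$. So $A$ and $B$ are spanned by subsets of this basis, and $e_j\in A\setminus B$ exactly when $I_j=I$. The cardinality is therefore $\dim A/(A\cap B)$.
\end{proof}

\begin{thm}
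\label{thm:unique}
Let $R$ be dense. Two direct sums of interval modules are ob-isomorphic if and only if there is a bijection between their lists of non-singleton intervals such that $I^\circ=J^\circ$ for each matched pair $I,J$.
\end{thm}

\begin{proof}
The sums $\bigoplus_i\kk_{I_i}$ and $\bigoplus_j\kk_{J_j}$ are ob-isomorphic exactly when $\bigoplus_i\kk_{\overline{I_i}}\cong\bigoplus_j\kk_{\overline{J_j}}$ in $\Pers$. Now apply Lemmas~\ref{lem:count} and~\ref{lem:intervals}.
\end{proof}

\section{Modules over the Real Line}
\label{sec:real}

From now on $R=\R$.

\subsection{Distance and diagram}

We recall the definitions from~\cite{CSGO,CCS}. For $\epsilon\ge0$, an \emph{$\epsilon$-interleaving} of $V$ and $W$ consists of maps $V_s\to W_{s+\epsilon}$ and $W_s\to V_{s+\epsilon}$, for all $s$, that commute with the structure maps and whose composites in either order are structure maps. Composing with structure maps gives maps $V_s\to W_t$ and $W_s\to V_t$ for all $t\ge s+\epsilon$. The \emph{interleaving distance} $\inter(V,W)$ is the infimum of the $\epsilon$ for which an $\epsilon$-interleaving exists. It satisfies the triangle inequality, since interleavings compose.

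Set $V_{\pm\infty}=0$. For $-\infty\le a<b<c<d\le+\infty$, let $\mu_V(a,b,c,d)$ be the number of summands $0\to\kk\to\kk\to0$ in an interval decomposition of
\[
V_a\to V_b\to V_c\to V_d.
\]
This number, which may be infinite, is well defined by Theorem~\ref{thm:chain} and Lemma~\ref{lem:count}. The \emph{undecorated diagram} of $V$ is the multiset in which a pair $(p,q)$, with $-\infty\le p<q\le+\infty$, has multiplicity
\[
\mult_V(p,q)=\min\{\mu_V(a,b,c,d)\mid a<p<b<c<q<d\}.
\]
Here and below, the inequalities $-\infty<-\infty$ and $+\infty<+\infty$ are permitted to the left of $p$ and to the right of $q$ respectively.

\subsection{Invariance and classification}

\begin{pro}
\label{pro:invariance}
Ob-isomorphic modules are at interleaving distance zero. Modules at interleaving distance zero have the same undecorated diagram.
\end{pro}

\begin{proof}
For every $\epsilon>0$, the maps $x\mapsto[x]_{s+\epsilon}$ and $\rho_{s+\epsilon,s}\,n^V_s$ form an $\epsilon$-interleaving of $V$ and $\overline V$. So $\overline V\cong\overline W$ implies $\inter(V,W)=0$.

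For the second statement we use the eight-term sequence of \cite[Proposition~4.3]{CCS}. Suppose that $\inter(V,W)=0$. Let $a,b,c,d$ attain the minimum defining $\mult_V(p,q)$, and choose
\[
a<a'<p<b'<b<c<c'<q<d'<d.
\]
An $\epsilon$-interleaving with $\epsilon$ small enough gives a sequence
\[
V_a\to W_{a'}\to W_{b'}\to V_b\to V_c\to W_{c'}\to W_{d'}\to V_d
\]
in which all composites from $V$ to $V$, or from $W$ to $W$, are structure maps. Decompose it into intervals by Theorem~\ref{thm:chain}. A summand that is present at $W_{b'},W_{c'}$ and absent at $W_{a'},W_{d'}$ is also present at $V_b,V_c$ and absent at $V_a,V_d$. Hence
\[
\mult_W(p,q)\le\mu_W(a',b',c',d')\le\mu_V(a,b,c,d)=\mult_V(p,q).
\]
Exchanging $V$ and $W$ gives equality.
\end{proof}

\begin{pro}
\label{pro:diagram}
If a q-tame module $V$ is ob-isomorphic to $\bigoplus_j\kk_{I_j}$, then $\mult_V(p,q)$ is the number of $j$ with $\inf I_j=p$ and $\sup I_j=q$.
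\end{pro}

\begin{proof}
By Propositions~\ref{pro:qtame} and~\ref{pro:invariance}, we may assume that $V$ is this direct sum. For $a<p<b<c<q<d$, the number $\mu_V(a,b,c,d)$ counts the $I_j$ that contain $b$ and $c$ but neither $a$ nor $d$. There are finitely many, because $\rho_{cb}$ has finite rank, and they include all those with endpoints $p,q$. Each has its pair of endpoints in $[a,b]\times[c,d]$. Shrinking this rectangle towards $(p,q)$ adds no intervals to the count, and eventually removes the finitely many with other endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quotient exists by Proposition~\ref{pro:univ}. Part (i) follows from Propositions~\ref{pro:qtame} and~\ref{pro:invariance} and the triangle inequality. In (ii), existence is Corollary~\ref{cor:decomp} and uniqueness is Theorem~\ref{thm:unique}. Over $\R$, the diagram lists the interiors of the non-singleton intervals by Proposition~\ref{pro:diagram}. These determine the non-zero summands in $\Ob$ by Lemma~\ref{lem:intervals}.
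\end{proof}

We also recover \cite[Theorem~4.5]{CCS}, without using the stability theorem.

\begin{cor}
For q-tame modules $V,W$ over $\R$, the following are equivalent:
\begin{enumerate}
\item[(a)] $V\cong W$ in $\Ob$;
\item[(b)] $\inter(V,W)=0$;
\item[(c)] $\mult_V=\mult_W$.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{pro:invariance} gives (a)$\,\Rightarrow\,$(b)$\,\Rightarrow\,$(c), and Theorem~\ref{thm:main}(ii) gives (c)$\,\Rightarrow\,$(a).
\end{proof}

\end{document}
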